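\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{FTT}{Flat Torus Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Aut{{\rm{Aut}}}
\def\Min{{\rm{Min}}}

\begin{document}

\title[The rhombic dodecahedron theorem]{A short proof of the rhombic
dodecahedron theorem for actions of ${\rm{Aut}}(F_n)$ on CAT$(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bridson proved that in a semisimple action of $\Aut(F_n)$ on a complete
CAT$(0)$ space the Nielsen transformations are elliptic if $n\ge 4$, and that
if $n=3$ and they are not elliptic, then each Nielsen $\Z^4$ translates a
3-flat with a rhombic dodecahedron as Dirichlet domain. We deduce both
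statements from one change of basis in $F_n$. It shows that certain products of
two or three commuting Nielsen transformations are conjugate to a single one,
and this determines every angle between their translation vectors. The
calculation of translation lengths remains valid for actions with parabolics.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to simplify the proof of Bridson's description
\cite{B} of how Nielsen transformations can act on CAT$(0)$ spaces.

Let $F_n$ be free on $a_1,\dots,a_n$. For $i\ne j$, the {\em Nielsen
transformations} $\lambda_{ij}$ and $\rho_{ij}$ send $a_i$ to $a_ja_i$ and
$a_ia_j$ respectively, and fix the other basis elements. A {\em Nielsen $\Z^4$}
is a conjugate in $\Aut(F_3)$ of
$\langle\lambda_{21},\rho_{21},\lambda_{31},\rho_{31}\rangle$. We shall prove
the following two results, which are Theorems 1.1 and 1.3 of \cite{B}.

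\begin{theorem}[Bridson]\label{t:ell}
Let $n\ge 4$ and let $\Aut(F_n)$ act on a complete {\rm CAT$(0)$} space by
semisimple isometries. Then every Nielsen transformation has a fixed point.
\end{theorem}

\begin{theorem}[Bridson]\label{t:ddh}
Let $\Aut(F_3)$ act on a complete {\rm CAT$(0)$} space $X$ by semisimple
isometries, and suppose that some Nielsen transformation has no fixed point.
Then every Nielsen $\Z^4$ preserves an isometric copy of $\E^3$ in $X$. It
induces on this flat a discrete group of translations whose Dirichlet domain is
a rhombic dodecahedron.
\end{theorem}

Our main concern is Theorem \ref{t:ddh}, for which the only earlier proof we
know is the original. That proof has several stages. Variants of a
free-by-cyclic group of Gersten \cite{G} are analysed and mapped to
$\Aut(F_3)$, in order to show that conjugation by $a_1$ is elliptic; this gives
a linear relation among the four translation vectors. A criterion for two axes
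to be orthogonal is established, in terms of commutator subgroups of
centralizers. The criterion is checked for three pairs of elements, by means of
commutator identities and an involution. Finally, the lattice is recognised
from the resulting conditions.

We replace these stages with the following observation. Write $F_3=\langle
a,b,c\rangle$. Then
\begin{align*}
[a\mapsto a,\ b\mapsto ba,\ c\mapsto ca]&\quad\text{fixes }cb^{-1},\\
[a\mapsto a,\ b\mapsto ba,\ c\mapsto a^{-1}ca]&\quad\text{fixes }bcb^{-1}.
\end{align*}
So each of these automorphisms is just the Nielsen transformation $b\mapsto ba$
with respect to another basis. But the first is a product of two commuting
conjugates of that transformation, and the second is a product of three.
Equating lengths, we find an angle of $2\pi/3$ from the first and an angle of
$\pi/2$ from the second. Up to symmetry there are no other angles to find. No
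auxiliary group or calculation in a centralizer is needed, and the ellipticity
of conjugation by $a$ becomes a consequence instead of an ingredient. Theorem
\ref{t:ell} takes two more lines: when $n\ge4$, one angle would have to take
both values.

The idea of comparing conjugate elements in an invariant flat is Gersten's
\cite{G}, and we share it with \cite{B}. The closest later work is that of
Rodenhausen and Wade \cite{RW}. By computing the abelianised centralizer, they
show that for $n\ge 4$ Nielsen transformations have translation length zero in
every isometric action on a proper CAT$(0)$ space; for $n\ge 6$ and complete
spaces this is in \cite{B}. Their paper also records a short direct argument in
rank 4, which applies the parallelogram law to commuting elements
$\alpha,\beta$ such that $\alpha$, $\alpha\beta$ and $\alpha\beta^{-1}$ have
equal translation lengths. Taken by itself, our proof of Theorem \ref{t:ell} is
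comparable to that argument. The gain lies in Theorem \ref{t:ddh}, and in having
one calculation for both theorems.

The proofs of Theorems \ref{t:ell} and \ref{t:ddh} are in Sections
\ref{s:angles} and \ref{s:ddh}. Like those in \cite{B}, they use the Flat Torus
Theorem and the classical description of the Voronoi cell of the face-centred
cubic lattice; we include proofs of both for completeness. In Section
\ref{s:para}, which is not needed for either theorem, we show that the
calculation survives when there is no invariant flat. We write $\|\gamma\|$ for
the translation length of $\gamma$.

\begin{theorem}\label{t:para}
Let $\Aut(F_n)$ act by isometries on a {\rm CAT$(0)$} space, and let $\ell$ be
the translation length of the Nielsen transformations. If $n\ge 4$ then
$\ell=0$. If $n=3$ then, for all integers $p,q,r,s$,
\[
\|\rho_{21}^{p}\lambda_{21}^{-q}\rho_{31}^{r}\lambda_{31}^{-s}\|^2
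=\ell^2\big(p^2+q^2+r^2+s^2-(p+q)(r+s)\big).
\]
\end{theorem}

As explained above, the first assertion is essentially contained in \cite{RW}.

\section{Commuting isometries of CAT$(0)$ spaces}

Everything in this section is standard. For an isometry $\gamma$ of a CAT$(0)$
space $X$, put $\|\gamma\|=\inf_{o\in X}d(o,\gamma o)$; this number is invariant
under conjugation and inversion. Let $\Min(\gamma)$ be the set where the infimum
is attained. One calls $\gamma$ {\em semisimple} if
$\Min(\gamma)\ne\emptyset$. In that case $\gamma$ has a fixed point (is {\em
elliptic}) exactly when $\|\gamma\|=0$. A {\em flat} is a subspace isometric to
$\E^k$ for some $k\ge 0$.

The following facts about a complete CAT$(0)$ space are in \cite{BH}, II.6.2,
II.6.8 and II.6.9.

\begin{enumerate}
\item[(a)] $\Min(\gamma)$ is closed and convex, and is preserved by every
isometry that commutes with $\gamma$.
\item[(b)] Restricting an isometry to a non-empty closed convex invariant subset
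changes neither its translation length nor whether it is semisimple.
\item[(c)] If $\gamma$ is semisimple and $\|\gamma\|>0$, then $\Min(\gamma)$ is a
metric product $Y\times\R$. An isometry commuting with $\gamma$ acts on it as the
product of an isometry of $Y$ and a translation of $\R$, and for $\gamma$ itself
the isometry of $Y$ is the identity.
\item[(d)] An isometry $(\gamma',\gamma'')$ of a product is semisimple if and only
if $\gamma'$ and $\gamma''$ are.
\end{enumerate}

The next theorem is often stated only for proper actions, so we recall why
properness is unnecessary.

\begin{FTT}
A finitely generated abelian group $A$ acting by semisimple isometries on a
complete {\rm CAT$(0)$} space preserves a flat on which each $\gamma\in A$ acts
as a translation of length $\|\gamma\|$.
\end{FTT}

\begin{proof}
By (b), it is enough to find a flat on which $A$ acts by translations. We induct
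on the number of generators; if there are none, take a point. Let $\gamma$ be
one of the generators. By (a) and (b), $A$ acts semisimply on $\Min(\gamma)$.
Write $\Min(\gamma)=Y$ if $\|\gamma\|=0$, and $\Min(\gamma)=Y\times\R$ as in (c)
otherwise. In both cases $Y$ is a complete CAT$(0)$ space on which
$A/\langle\gamma\rangle$ acts semisimply, using (d) in the second case. By
induction $A/\langle\gamma\rangle$ acts by translations on a flat $E'\subset Y$.
Take $E'$ in the first case and $E'\times\R$ in the second.
\end{proof}

\section{The angles between Nielsen transformations}\label{s:angles}

\noindent{\em Notation:} Let $n\ge 3$, let $a=a_1$, and let
$L=\{a_2^{\pm1},\dots,a_n^{\pm1}\}$. For $x\in L$, let $\nu_x$ be the
automorphism that sends $x$ to $xa$ and fixes each $a_i\ne x^{\pm1}$. Thus
\[
\nu_{a_i}=\rho_{i1}\qquad\text{and}\qquad \nu_{a_i^{-1}}=\lambda_{i1}^{-1}.
\]
The $\nu_x$ commute. Let $\Lambda$ be the group that they generate.

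\smallskip

Suppose that an automorphism multiplies one element of some basis on the right
by a second element, and fixes all the elements of that basis except the first.
Then it is conjugate to $\rho_{21}$, because $\Aut(F_n)$ is transitive on ordered
bases. This applies to $\nu_x$, to $\rho_{ij}$, and to $\lambda_{ij}$, which
sends $a_i^{-1}$ to $a_i^{-1}a_j^{-1}$. It also applies to the following
products.

\begin{lemma}\label{l:basis}
If $x\in L$ and $S\subset L\smallsetminus\{x^{\pm1}\}$, then
$\phi=\nu_x\prod_{y\in S}\nu_y$ is conjugate to $\rho_{21}$.
\end{lemma}

\begin{proof}
We have $\phi(a)=a$ and $\phi(x)=xa$. For each basis element
$c=a_i\notin\{a,x^{\pm1}\}$ there are $\varepsilon,\delta\in\{0,1\}$ with
$\phi(c)=a^{-\varepsilon}ca^{\delta}$. Put $c'=x^{\varepsilon}cx^{-\delta}$. Then
\[
\phi(c')=(xa)^{\varepsilon}a^{-\varepsilon}\,c\,a^{\delta}(xa)^{-\delta}=c'.
\]
The elements $c'$, together with $a$ and $x$, form a basis of the required kind.
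\end{proof}

These products are Whitehead automorphisms, and changes of basis of this sort
are familiar from McCool's relations among them \cite{M}. We claim no novelty
for the lemma, only for its use.

Now let $\Aut(F_n)$ act by semisimple isometries on a complete CAT$(0)$ space
$X$, and let $\ell=\|\rho_{21}\|$ be the common translation length of the Nielsen
transformations. Let $E\subset X$ be a flat provided by the Flat Torus Theorem
for $\Lambda$, and let $v_x$ be the vector by which $\nu_x$ translates $E$. Each
$v_x$ has length $\ell$.

\begin{proposition}\label{p:angles}
If $x\in L$ and $y,z$ are distinct elements of $L\smallsetminus\{x^{\pm1}\}$, then
\[
v_x\cdot v_y=-\ell^2/2\qquad\text{and}\qquad v_y\cdot v_z=0 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:basis}, $\nu_x\nu_y$ has translation length $\ell$, so
\[
\ell^2=|v_x+v_y|^2=2\ell^2+2\,v_x\cdot v_y .
\]
This is the first equality, and likewise $v_x\cdot v_z=-\ell^2/2$. By the same
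lemma, $\nu_x\nu_y\nu_z$ has translation length $\ell$, so
\[
\ell^2=|v_x+v_y+v_z|^2=3\ell^2-\ell^2-\ell^2+2\,v_y\cdot v_z .\qedhere
\]
\end{proof}

\noindent{\em Proof of Theorem \ref{t:ell}.}
Taking $(x,y,z)$ to be $(a_3,a_4,a_2)$ and then $(a_2,a_3,a_4)$, we get
$-\ell^2/2=v_{a_3}\cdot v_{a_4}=0$. Thus the Nielsen transformations are
elliptic. \qed

\section{The shape of the flat when $n=3$}\label{s:ddh}

The {\em face-centred cubic lattice} is
\[
D=\{m\in\Z^3\mid m_1+m_2+m_3\text{ is even}\}.
\]
The {\em rhombic dodecahedron} is, up to similarity, the polyhedron
\[
P=\{u\in\R^3 : |u_i|+|u_j|\le 1\text{ for all }i\ne j\}.
\]
It is obtained from the cube $[-\frac12,\frac12]^3$ by erecting a pyramid of height
$\frac12$ on each face. The triangular faces of the pyramids merge in pairs,
across the edges of the cube, to form twelve rhombi. The following lemma is
classical.

\begin{lemma}\label{l:fcc}
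The Dirichlet domain
$\Omega=\{u\in\R^3 : |u|\le|u-m|\text{ for all }m\in D\}$ is $P$.
\end{lemma}

\begin{proof}
The twelve vectors $m=\pm e_i\pm e_j$ with $i\ne j$ give the inequalities that
define $P$, so $\Omega$ is a closed subset of $P$. The volume of $\Omega$ is
$[\Z^3:D]=2$, and that of $P$ is $1+6\cdot\frac16=2$. A proper closed subset of a
convex body has smaller volume, so $\Omega=P$.
\end{proof}

\noindent{\em Proof of Theorem \ref{t:ddh}.}
It suffices to treat $\Lambda$, since $g\in\Aut(F_3)$ carries a flat with the
required properties for $\Lambda$ to one for $g\Lambda g^{-1}$. By hypothesis
$\ell>0$, and we scale the metric so that $\ell^2=2$. Write $b=a_2$ and $c=a_3$.
Proposition \ref{p:angles}, with $z=y^{-1}$, says that the Gram matrix of
$v_b,\,v_{b^{-1}},\,v_c,\,v_{c^{-1}}$ is
\[
\begin{pmatrix}
2&0&-1&-1\\
0&2&-1&-1\\
-1&-1&2&0\\
-1&-1&0&2
\end{pmatrix}.
\]
This is also the Gram matrix of
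\[
(1,1,0),\quad(1,-1,0),\quad(-1,0,1),\quad(-1,0,-1).
\]
Hence there is a linear isometry from the span $V$ of the $v_x$ onto $\R^3$ that
takes the first list of vectors to the second. The second list generates $D$:
any element of $D$ can be moved into the plane $m_3=0$ by subtracting a multiple
of $(-1,0,1)$, and the part of $D$ in that plane is generated by $(1,\pm1,0)$.

Choose $o\in E$. Then $o+V\subset E$ is a $\Lambda$-invariant copy of $\E^3$, and
the group of translations that $\Lambda$ induces on it is $D$. This group is
discrete, and by Lemma \ref{l:fcc} its Dirichlet domain is a rhombic
dodecahedron. \qed

\begin{remark}
The four vectors have sum zero and span a space of dimension 3. So the kernel of
the action of $\Lambda$ on the flat is generated by
$\nu_b\nu_{b^{-1}}\nu_c\nu_{c^{-1}}$, which is the inner automorphism
$w\mapsto a^{-1}wa$. In particular this automorphism is elliptic, which is where
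the proof in \cite{B} begins.
\end{remark}

\section{Actions that need not be semisimple}\label{s:para}

In Proposition \ref{p:angles} the flat served only to express the square of the
translation length as a quadratic form. This can be done for any abelian group
of isometries. The parallelogram law involved is the one used in \cite{RW}. We
derive it by a standard midpoint argument (cf.~\cite{S}, Lemma 2.3.2, where the
limit formula below is credited to Monod) and the quadrilateral inequality, and
then polarise in the manner of Jordan and von Neumann.

\begin{lemma}\label{l:form}
If an abelian group $A$ acts by isometries on a {\rm CAT$(0)$} space $X$, then
there is a symmetric bi-additive map $B:A\times A\to\R$ such that
$B(\gamma,\gamma)=\|\gamma\|^2$ for all $\gamma\in A$.
\end{lemma}

\begin{proof}
We first check that for every $o\in X$,
\begin{equation}\label{e:limit}
\|\gamma\|=\lim_{k\to\infty} d(o,\gamma^ko)/k .
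\end{equation}
The limit exists by subadditivity. It is independent of $o$ and at most
$d(o,\gamma o)$, so it is at most $\|\gamma\|$. If $m$ is the midpoint of
$[o,\gamma o]$, then $\gamma m$ is the midpoint of $[\gamma o,\gamma^2o]$, and the
CAT$(0)$ inequality gives $d(o,\gamma^2o)\ge 2d(m,\gamma m)\ge2\|\gamma\|$. Thus
$\|\gamma^2\|\ge2\|\gamma\|$. Iterating, we get $d(o,\gamma^ko)\ge k\|\gamma\|$
whenever $k$ is a power of $2$. This proves \eqref{e:limit}, and hence
$\|\gamma^2\|=2\|\gamma\|$.

Next, let $o_1,o_2,o_3,o_4\in X$, write $d_{ij}=d(o_i,o_j)$, and let $m$ be the
midpoint of $[o_1,o_3]$. Comparison with a Euclidean triangle gives
\[
2d(o_i,m)^2+\tfrac12d_{13}^2\le d_{i1}^2+d_{i3}^2\qquad(i=2,4).
\]
Adding these and using $d_{24}^2\le 2d(o_2,m)^2+2d(o_4,m)^2$, we obtain
\[
d_{13}^2+d_{24}^2\le d_{12}^2+d_{23}^2+d_{34}^2+d_{41}^2 .
\]
Given $\alpha,\beta\in A$, apply this to
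$o,\,\alpha^ko,\,\alpha^k\beta^ko,\,\beta^ko$, divide by $k^2$, and use
\eqref{e:limit}. With $A$ written additively and $Q(\gamma)=\|\gamma\|^2$, the
result is
\[
Q(\alpha+\beta)+Q(\alpha-\beta)\le 2Q(\alpha)+2Q(\beta).
\]
Substituting $\alpha+\beta$ and $\alpha-\beta$ for $\alpha$ and $\beta$ gives the
opposite inequality, because $Q(2\gamma)=4Q(\gamma)$. So equality holds.

Put $B(\alpha,\gamma)=\frac14\big(Q(\alpha+\gamma)-Q(\alpha-\gamma)\big)$. Then $B$
is symmetric, it is odd in each variable, and $B(\gamma,\gamma)=Q(\gamma)$. The
equality just proved, applied to the pairs $(\alpha\pm\gamma,\beta)$, gives
\[
B(\alpha+\beta,\gamma)+B(\alpha-\beta,\gamma)=2B(\alpha,\gamma).
\]
Adding to this the same identity with $\alpha$ and $\beta$ exchanged, we find that
$B(\alpha+\beta,\gamma)=B(\alpha,\gamma)+B(\beta,\gamma)$.
\end{proof}

\noindent{\em Proof of Theorem \ref{t:para}.}
Apply Lemma \ref{l:form} to $\Lambda$. The two equations in the proof of
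Proposition \ref{p:angles} hold with $B(\nu_x,\nu_y)$ in place of $v_x\cdot v_y$.
Hence $B(\nu_x,\nu_y)=-\ell^2/2$ and $B(\nu_y,\nu_z)=0$ for distinct
$y,z\in L\smallsetminus\{x^{\pm1}\}$. If $n\ge4$, then
$-\ell^2/2=B(\nu_{a_3},\nu_{a_4})=0$. If $n=3$, then the matrix of $B$ with respect
to $\rho_{21},\lambda_{21}^{-1},\rho_{31},\lambda_{31}^{-1}$ is $\ell^2/2$ times the
matrix displayed in Section \ref{s:ddh}, and this is the stated formula. \qed

\begin{thebibliography}{9}

\bibitem{B} M.~R.~Bridson, {\em The rhombic dodecahedron and semisimple actions
of ${\rm Aut}(F_n)$ on {\rm CAT(0)} spaces}, Fund. Math. {\bf 214} (2011),
13--25; arXiv:1102.5664.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, {\em Metric Spaces of Non-Positive
Curvature}, Grundlehren Math. Wiss. 319, Springer, Berlin, 1999.

\bibitem{G} S.~M.~Gersten, {\em The automorphism group of a free group is not a
{\rm CAT(0)} group}, Proc. Amer. Math. Soc. {\bf 121} (1994), 999--1002.

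\bibitem{M} J.~McCool, {\em A presentation for the automorphism group of a free
group of finite rank}, J. London Math. Soc. (2) {\bf 8} (1974), 259--266.

\bibitem{RW} M.~Rodenhausen and R.~D.~Wade, {\em Centralisers of Dehn twist
automorphisms of free groups}, Math. Proc. Cambridge Philos. Soc. {\bf 159}
(2015), 89--114; arXiv:1206.5728.

\bibitem{S} D.-T.~Salajan, {\em {\rm CAT(0)} geometry for the Thompson group},
arXiv:1203.5749.

\end{thebibliography}

\end{document}
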